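\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{esint}

\allowdisplaybreaks
\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Riesz-Thorin theorem for $JN_p$]{The Riesz-Thorin theorem for $JN_p$ holds only in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the John-Nirenberg spaces $JN_p$ form an interpolation scale. On an interval and on the real line we prove that Calder\'on's two complex methods, applied to $JN_{p_0}$ and $JN_{p_1}$ with $1<p_0<p_1<\infty$, produce $JN_p$ and its vanishing subspace $VJN_p$. In every dimension $n\geq 2$ interpolation fails completely: the exponents $p$ for which a given linear operator is bounded on $JN_p$ can form an arbitrary $F_\sigma$ subset of $(1,\infty)$. Finally we show that even in dimension one interpolation fails at each of the endpoints $L^1$ and $BMO$.
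\end{abstract}

\maketitle

\section{Introduction}

The 1961 paper of John and Nirenberg \cite{JN} contains two conditions on the mean oscillation
\begin{equation*}
\osc(f,Q):=\fint_Q|f-f_Q|,\qquad f_Q:=\fint_Q f:=\frac1{|Q|}\int_Qf .
\end{equation*}
The first one defines $BMO$. The second one defines the space $JN_p$ by the requirement
\begin{equation*}
\|f\|_{JN_p}^p:=\sup\sum_i|Q_i|\osc(f,Q_i)^p<\infty,
\end{equation*}
where $(Q_i)$ runs through the families of pairwise disjoint cubes. These spaces join $JN_1=L^1$ to $JN_\infty=BMO$. For $1<p<\infty$ they satisfy $L^p\subsetneq JN_p\subsetneq L^{p,\infty}$, all modulo constants.

Dafni, Hyt\"onen, Korte and Yue \cite{DHKY} proved that $JN_p\neq L^p$ and found a predual of $JN_p$. Later work has dealt with the vanishing subspace $VJN_p$ \cite{TYYv,T,KT}, with related tent spaces \cite{Sh} and with the maximal operator \cite{DGT}. We refer to \cite{TYYs} for a survey.

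The earliest application of $JN_p$ was to interpolation. Stampacchia \cite{St} and Campanato \cite{Cam} proved interpolation theorems for operators that map Lebesgue spaces \emph{into} John-Nirenberg spaces. Operators that are defined \emph{on} $JN_p$ are a different matter, and they lead to the following basic question.
\begin{quote}
If a linear operator is bounded on $JN_{p_0}$ and on $JN_{p_1}$, is it bounded on $JN_p$ for $p_0<p<p_1$?
\end{quote}
The real method does not help, because it only produces Lorentz spaces. Thorin's argument needs a way to deform a function in $JN_p$ into a function in $JN_q$, and for Lebesgue spaces one uses $|f|^{p/q}\sgn f$. Takala \cite[Proposition 2.7 and Theorem 3.1]{T} showed that $f\in JN_p$ implies $|f|^{p/q}\in JN_q$ when $q\geq p$, but not when $q<p$. Thus the classical proof breaks down. For Morrey and Campanato spaces the corresponding question has a negative answer \cite{SZ,RV}, also in dimension one \cite{BRV}. We have not found an answer for $JN_p$ in the literature.

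In this paper we answer the question for all $1\leq p_0<p<p_1\leq\infty$, both on a cube and on $\R^n$:
\begin{equation*}
\text{the answer is yes if and only if}\quad n=1,\quad p_0>1\quad\text{and}\quad p_1<\infty .
\end{equation*}

The positive part is in Section \ref{sec:one}. For $n=1$, $1<p_0<p_1<\infty$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$ we identify both complex interpolation spaces (Theorem \ref{thm:one}):
\begin{equation*}
[JN_{p_0},JN_{p_1}]^\theta=JN_p\qquad\text{and}\qquad[JN_{p_0},JN_{p_1}]_\theta=VJN_p .
\end{equation*}
This follows from a structure theorem for $JN_p$ functions (Theorem \ref{thm:dec}), which supplies a substitute for $|f|^{p/q}$. The oscillation of $f$ is controlled by a measure, and we decompose $f$ according to the density of that measure rather than the size of $f$.

In Section \ref{sec:high} we show that no substitute exists when $n\geq2$. For every lower semicontinuous $\omega:(1,\infty)\to[1,\infty]$ we construct one linear operator, bounded on $L^1$ and on $BMO$, whose norm on $JN_q$ is comparable to $\omega(q)$ for all $q$ (Theorem \ref{thm:high}). For instance, an operator can be bounded on $JN_q$ for every $q\neq 2$ and unbounded on $JN_2$. The reason is geometric. In higher dimensions a long chain of small cubes can run alongside the set where a function is large, whereas on the line it has to cross that set.

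In Section \ref{sec:end} we treat the endpoints in dimension one by another construction. We conclude by describing the possible sets of exponents $q$ for which an operator on $L^1(Q_0)$ is bounded on $JN_q(Q_0)$. They are exactly the intervals if $n=1$, and exactly the $F_\sigma$ sets if $n\geq2$.

Throughout, $X$ is either $\R^n$ or a bounded cube $Q_0\subset\R^n$, and functions are complex-valued. Cubes are parallel to the axes, they are called disjoint if their interiors are, and $\lambda Q$ is the concentric dilate of $Q$. The letter $c$ denotes positive constants that may change from line to line and, unless stated otherwise, depend only on $n$ and the exponents.

\section{Preliminaries}

\begin{definition}[$JN_p$ and $VJN_p$]
For $1\leq p<\infty$ the space $JN_p(X)$ consists of the functions that are integrable on every cube in $X$ and satisfy $\|f\|_{JN_p(X)}<\infty$, where only cubes $Q_i\subset X$ are used. We set $JN_\infty(X):=BMO(X)$. For $1<p<\infty$ the space $VJN_p(X)$ is the closure in $JN_p(X)$ of the restrictions of $C_c^\infty(\R^n)$ functions.
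\end{definition}

We identify functions that differ by a constant. Then the $JN_p(X)$ are Banach spaces, continuously embedded in $L^1_{loc}(X)/\mathbb{C}$. On $\R^n$ the closure of $C_c^\infty$ is often denoted by $CJN_p$. By \cite{KT} it agrees with $VJN_p$ as defined in \cite{TYYv}.

We constantly use the elementary bounds
\begin{equation*}
\osc(f,Q)\leq2\fint_Q|f-a|,\qquad |f_E-f_Q|\leq\frac{|Q|}{|E|}\osc(f,Q),\qquad\|f\|_{JN_p}\leq2\|f\|_{L^p},
\end{equation*}
where $a\in\mathbb{C}$ and $E\subset Q$. The last one shows that $VJN_p$ is the closure of $L^p$. We also need two known results. Part (a) below is \cite[Lemma 3]{JN} on a cube and \cite[Theorem 5.2]{T} on $\R^n$. Part (b) is the case $n=1$ of \cite[Lemma 5.7]{T}.

\begin{theorem}\label{thm:known}
Let $1<p<\infty$.
\begin{itemize}
\item[(a)] If $f\in JN_p(X)$, then $\|f-a\|_{L^{p,\infty}(X)}\leq c\|f\|_{JN_p(X)}$ for some constant $a$.
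\item[(b)] If $I$ is a bounded interval and $f\in JN_p(I)$ is extended to $\R$ by the constant $f_I$, then $\|f\|_{JN_p(\R)}\leq c\|f\|_{JN_p(I)}$.
\end{itemize}
\end{theorem}

We recall the complex methods of Calder\'on \cite{Cal}, see \cite[Chapter 4]{BL}. Let $(Z_0,Z_1)$ be a Banach couple and $0<\theta<1$. Consider the continuous functions $F:\{0\leq\operatorname{Re}z\leq1\}\to Z_0+Z_1$ of at most linear growth that are analytic in the open strip and satisfy
\begin{equation*}
\|F(j+it)-F(j+it')\|_{Z_j}\leq K|t-t'|,\qquad j=0,1,\quad t,t'\in\R .
\end{equation*}
The upper space $[Z_0,Z_1]^\theta$ consists of the derivatives $F'(\theta)$, normed by the infimum of the possible $K$. By Bergh's theorem \cite{B}, the lower space $[Z_0,Z_1]_\theta$ is the closure of $Z_0\cap Z_1$ in $[Z_0,Z_1]^\theta$, with the same norm. For both methods, an operator between two couples with norms $M_0$ and $M_1$ has norm at most $M_0^{1-\theta}M_1^\theta$ between the interpolation spaces.

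One inclusion is true in every dimension. It is essentially the observation used in \cite{St}.

\begin{lemma}\label{lem:easy}
Let $1\leq p_0,p_1\leq\infty$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$. Then $[JN_{p_0},JN_{p_1}]^\theta\subset JN_p$, and the inclusion has norm at most one.
\end{lemma}

\begin{proof}
Fix disjoint cubes $Q_1,\dots,Q_N$ and measurable functions $|a_i|\leq1$. The map $f\mapsto\big(\fint_{Q_i}(f-f_{Q_i})a_i\big)_{i=1}^N$ is a contraction from $JN_{p_j}$ to $\ell^{p_j}$ with the weights $|Q_i|$. Hence it is a contraction from $[JN_{p_0},JN_{p_1}]^\theta$ to $\ell^p$ with the same weights. Now take the supremum over the functions $a_i$ and the cubes.
\end{proof}

The next two lemmas are one-dimensional. Given a finite Borel measure $\mu$ on $\R$, we denote its density on a bounded interval $I$ by
\begin{equation*}
m(I):=\mu(I)/|I| .
\end{equation*}
The first lemma uses the classical control function from the theory of $p$-variation.

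\begin{lemma}\label{lem:control}
Let $n=1$ and $1<p<\infty$. If $f\in JN_p(X)$, then there is a measure $\mu$ with $\mu(\R)\leq\|f\|_{JN_p}^p$ such that $\osc(f,I)\leq m(I)^{1/p}$ for all intervals $I\subset X$. Conversely, if this inequality holds for some $\mu$ and all open intervals $I\subset X$, then $\|f\|^p_{JN_p}\leq\mu(\R)$.
\end{lemma}

\begin{proof}
Let $V(x)$ be the supremum of the sums $\sum|I_i|\osc(f,I_i)^p$ over disjoint intervals in $X\cap(-\infty,x)$. Then $V$ is increasing and $0\leq V\leq\|f\|_{JN_p}^p$. Put $\mu:=dV$. If $[a,b]$ lies in the interior of $I$, then
\begin{equation*}
(b-a)\osc(f,(a,b))^p\leq V(b)-V(a)\leq\mu(I),
\end{equation*}
and we let $(a,b)$ increase to the interior of $I$. The converse follows by summation.
\end{proof}

The second lemma is a simple instance of the local-to-global principle, compare \cite{HMV,MS}.

\begin{lemma}\label{lem:dilate}
Let $0<s<1$ and $\Lambda\geq1$. If $f\in L^1_{loc}(\R)$ and $\osc(f,I)\leq m(\Lambda I)^s$ for all open intervals $I$, then $\osc(f,I)\leq c(s,\Lambda)\,m(I)^s$ for all intervals $I$.
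\end{lemma}

\begin{proof}
By scaling we may take $I=(-1,1)$. For $i\in\mathbb{Z}$ put $x_i:=(1-\rho^{|i|})\sgn i$ and $I_i:=(x_{i-1},x_{i+1})$. If $\rho=\rho(\Lambda)<1$ is close enough to $1$, then $\Lambda I_i\subset I$ for all $i$. As $|I_i|$ is comparable to $\rho^{|i|}$, we get $\osc(f,I_i)\leq c\rho^{-|i|s}\mu(I)^s$. Two consecutive intervals overlap in a fixed portion of both, so telescoping gives
\begin{equation*}
\int_{I_i}|f-f_{I_0}|\leq c|I_i|\sum_{|l|\leq|i|}\rho^{-|l|s}\mu(I)^s\leq c\rho^{|i|(1-s)}\mu(I)^s .
\end{equation*}
Summing over $i$ proves the claim.
\end{proof}

\section{Interpolation in dimension one}\label{sec:one}

In this section we prove the positive result.

\begin{theorem}\label{thm:one}
Let $X$ be a bounded interval or $\R$. Let $1<p_0<p_1<\infty$, $0<\theta<1$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$. Then
\begin{equation*}
[JN_{p_0}(X),JN_{p_1}(X)]^\theta=JN_p(X),\qquad[JN_{p_0}(X),JN_{p_1}(X)]_\theta=VJN_p(X),
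\end{equation*}
and the norms are equivalent with constants that depend only on $p_0$, $p_1$ and $\theta$.
\end{theorem}

The main step is to split a function into one part that oscillates where the control measure has low density and another that oscillates where it has high density.

\begin{proposition}\label{prop:split}
Let $0<\alpha<1$, let $\mu$ be a finite measure on $\R$, and let $f\in L^1_{loc}(\R)$ satisfy $\osc(f,I)\leq m(I)^\alpha$ for all intervals $I$. For every $\lambda>0$ we can write $f=g+h$ so that for all intervals $I$
\begin{align*}
\osc(g,I)&\leq c(s)\lambda^{\alpha-s}m(I)^s\qquad\text{whenever }0<s\leq\alpha,\\
\osc(h,I)&\leq c(s)\lambda^{\alpha-s}m(I)^s\qquad\text{whenever }\alpha\leq s<1 .
\end{align*}
\end{proposition}

Replacing $\mu$ by $\mu/\lambda$ and $f$ by $\lambda^{-\alpha}f$, we may assume that $\lambda=1$. Note that $g$ and $h$ must be constant on every interval that carries no mass. This rules out both smooth cutoffs and dyadic averages, since the latter create jumps in the wrong places. Our remedy is to spread each jump of a dyadic average according to $\mu$.

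Let $\mathcal D_k$ be the family of dyadic intervals $[i2^{-k},(i+1)2^{-k})$, and let $\E_kf$ be the function that equals $f_J$ on each $J\in\mathcal D_k$. Let $\mathcal V_k$ be the family of unions of two adjacent intervals of $\mathcal D_k$, and $\mathcal V:=\bigcup_{k\in\mathbb Z}\mathcal V_k$. Observe that $\mathcal D_k\subset\mathcal V_{k+1}$. For $B\in\mathcal V$ with left half $B_-$, right half $B_+$ and midpoint $x_B$ we put
\begin{equation*}
d_B:=f_{B_+}-f_{B_-},\qquad\text{so that}\qquad|d_B|\leq2\osc(f,B)\leq 2m(B)^\alpha .
\end{equation*}

Each $A\in\mathcal V_k$ has three \emph{children} in $\mathcal V_{k+1}$, namely $A_-$, $A_+$ and $\frac12A$. We set $w(A,A_\pm):=\frac12$, $w(A,\frac12A):=1$ and $w(A,B):=0$ for all other $B$. A dyadic interval is a child of two intervals, and a nondyadic $B\in\mathcal V$ is a child of $2B$ only. This gives the first of the identities
\begin{equation}\label{eq:refine}
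\sum_Aw(A,B)=1,\qquad\sum_Bw(A,B)d_B=d_A .
\end{equation}
The second follows by writing both sides in terms of the averages of $f$ over the four quarters of $A$.

For $B\in\mathcal V$ define
\begin{equation*}
H_B:=\chi_{[x_B,\infty)},\qquad S_B(x):=\frac{\mu(B\cap(-\infty,x])}{\mu(B)},\qquad R_B:=S_B-H_B .
\end{equation*}
If $\mu(B)=0$, then $d_B=0$ and we take $S_B:=H_B$. In all cases $|R_B|\leq\chi_B$. Our approximations of $f$ are
\begin{equation*}
P_k:=\E_kf+\sum_{B\in\mathcal V_k}d_BR_B .
\end{equation*}
Since $\E_kf$ jumps by $d_B$ at $x_B$, we have
\begin{equation}\label{eq:P}
P_k(x)-P_k(y)=\sum_{B\in\mathcal V_k}d_B\big(S_B(x)-S_B(y)\big).
\end{equation}
Next put $\psi_B:=S_B-\sum_Aw(A,B)S_A$. By \eqref{eq:refine} this function vanishes outside $3B$. For any $\sigma:\mathcal V\to\{0,1\}$ we write
\begin{gather*}
D_k^\sigma:=\sum_{B\in\mathcal V_k}\sigma_Bd_B\psi_B,\qquad
Y_k^\sigma:=\sum_{B\in\mathcal V_k}\sigma_Bd_BR_B,\\
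e_A^\sigma:=\sum_Bw(A,B)(\sigma_A-\sigma_B)d_B .
\end{gather*}

\begin{lemma}\label{lem:parts}
For every $k\in\mathbb Z$,
\begin{equation*}
D_{k+1}^\sigma=Y_{k+1}^\sigma-Y_k^\sigma+\sum_{J\in\mathcal D_k}\sigma_J(\E_{k+1}f-\E_kf)\chi_J+\sum_{A\in\mathcal V_k}e_A^\sigma R_A .
\end{equation*}
In particular $D_{k+1}^\sigma=P_{k+1}-P_k$ if $\sigma\equiv1$.
\end{lemma}

\begin{proof}
For $B\in\mathcal V_{k+1}$ write
\begin{equation*}
\psi_B=\Big(H_B-\sum_Aw(A,B)H_A\Big)+\Big(R_B-\sum_Aw(A,B)R_A\Big).
\end{equation*}
The first bracket is zero if $B$ is not dyadic. If $B$ is dyadic, it equals $\frac12(\chi_{B_+}-\chi_{B_-})$, and its product with $d_B$ is $(\E_{k+1}f-\E_kf)\chi_B$. The second brackets contribute
\begin{equation*}
Y_{k+1}^\sigma-\sum_{A\in\mathcal V_k}R_A\sum_Bw(A,B)\sigma_Bd_B ,
\end{equation*}
and by \eqref{eq:refine} the inner sum equals $\sigma_Ad_A-e_A^\sigma$.
\end{proof}

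We now choose $\sigma$. A dyadic interval $J$ is \emph{light} if $m(J)\leq1$ and \emph{heavy} if $m(J)>2$. In the remaining case it has the same type as its dyadic parent. This is well defined because $m(J)\leq1$ for all long intervals. A nondyadic $B\in\mathcal V$ is heavy if at least one of its halves is heavy, and light otherwise. Thus $m\leq2$ on light intervals, $m>\frac12$ on heavy intervals and $m>1$ on heavy dyadic intervals. Let $\kappa$ be the indicator of the heavy intervals, and fix $k_0$ such that $\kappa=0$ on $\mathcal V_k$ for all $k\leq k_0$.

In the following lemmas we assume that either
\begin{equation*}
\sigma=1-\kappa\ \text{ and }\ 0<s\leq\alpha,\qquad\text{or}\qquad\sigma=\kappa\ \text{ and }\ \alpha\leq s<1 .
\end{equation*}
In both cases
\begin{equation}\label{eq:sigma}
\sigma_B\,m(B)^\alpha\leq2m(B)^s\qquad\text{for all }B\in\mathcal V .
\end{equation}
We fix $j\in\mathbb Z$ and $A_0\in\mathcal V_j$, and write $M:=m(2A_0)$. We begin with the scales that are coarser than $A_0$.

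\begin{lemma}\label{lem:coarse}
If $k\leq j$ and $x,y\in A_0$, then
\begin{equation*}
|D_k^\sigma(x)-D_k^\sigma(y)|\leq c\,2^{(k-j)s}M^s .
\end{equation*}
If $k\leq\min(j,k_0)$ and $s\leq\alpha$, then the same bound holds for $|P_k(x)-P_k(y)|$.
\end{lemma}

\begin{proof}
Let $B\in\mathcal V_k$ with $\mu(B)>0$, and let $A\in\mathcal V$ contain $B$. Then
\begin{equation*}
|S_A(x)-S_A(y)|\leq\min\Big(1,\frac{\mu(A_0)}{\mu(A)}\Big)\leq\Big(\frac{\mu(A_0)}{\mu(B)}\Big)^s .
\end{equation*}
Together with \eqref{eq:sigma} this gives
\begin{equation*}
\sigma_B|d_B|\,|S_A(x)-S_A(y)|\leq4\Big(\frac{\mu(A_0)}{|B|}\Big)^s\leq c\,2^{(k-j)s}M^s .
\end{equation*}
The first claim follows, because $3B$ meets $A_0$ for only boundedly many $B\in\mathcal V_k$. The second follows in the same way from \eqref{eq:P}, since all intervals in $\mathcal V_k$ are then light.
\end{proof}

The interval $2A_0$ consists of four intervals of $\mathcal D_j$, which we call \emph{tops}. A \emph{switch} is a dyadic interval that is strictly contained in a top and whose type differs from that of its dyadic parent. The next lemma is a form of Doob's upcrossing argument.

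\begin{lemma}\label{lem:pack}
Every switch $W$ satisfies $m(W)\leq4$. The sum of the lengths of all switches and all heavy tops is at most $8|A_0|\min(1,M)$.
\end{lemma}

\begin{proof}
A light switch has density at most $1$. A heavy switch has density greater than $2$, and at most $4$ because its dyadic parent is light.

The maximal switches strictly inside a light top or light switch $J$ are heavy. Hence their total length is at most $\min(|J|,\mu(J)/2)$, and this is at most $|J|/2$ if $J$ is a switch. It follows that the switches strictly inside a heavy top or heavy switch $J$ have total length at most
\begin{equation*}
\big(1+\tfrac12+\tfrac12+\tfrac14+\tfrac14+\dots\big)|J|=3|J| .
\end{equation*}
A heavy top $J$ satisfies $|J|\leq\mu(J)$. So every top $J$, light or heavy, contributes at most $4\min(|J|,\mu(J))$ to the sum. Adding over the four tops gives the claim.
\end{proof}

\begin{lemma}\label{lem:fine}
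The series $\sum_{k>j}D_k^\sigma$ converges in $L^1(A_0)$, and the norm of its sum is at most $c|A_0|M^s$. Moreover $P_K\to f$ in $L^1(A_0)$ as $K\to\infty$.
\end{lemma}

\begin{proof}
We sum the identity of Lemma \ref{lem:parts} over $j\leq k<K$ and treat the four resulting terms in turn. Note that $\min(1,M)\leq M^s$, and that for $k\geq j$ every interval of $\mathcal V_k$ that meets $A_0$ lies in $2A_0$.

First, $|B||d_B|\leq2\int_{B_-}|f(x+2^{-K})-f(x)|\,dx$ for $B\in\mathcal V_K$. Hence
\begin{equation*}
\int_{A_0}|Y_K^\sigma|\leq2\int_{2A_0}|f(x+2^{-K})-f(x)|\,dx\to0 .
\end{equation*}
The same estimate with $\sigma\equiv1$ shows that $P_K\to f$.

Second, only three intervals $B\in\mathcal V_j$ meet $A_0$, and they satisfy $m(B)\leq2M$. So $|Y_j^\sigma|\leq cM^s$ on $A_0$ by \eqref{eq:sigma}.

Third, there are signs $\epsilon_W=\pm1$ such that, for every top $J_0$ and every dyadic $J\subset J_0$,
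\begin{equation}\label{eq:switch}
\sigma_J=\sigma_{J_0}+\sum_{W\text{ switch},\ W\supset J}\epsilon_W .
\end{equation}
Therefore on $2A_0$ the martingale differences add up to
\begin{equation*}
\sum_{J_0\text{ top}}\sigma_{J_0}(\E_Kf-f_{J_0})\chi_{J_0}+\sum_{W\text{ switch},\ |W|>2^{-K}}\epsilon_W(\E_Kf-f_W)\chi_W .
\end{equation*}
Each term converges in $L^1$ as $K\to\infty$. The term of a top has norm at most $\sigma_{J_0}|J_0|m(J_0)^\alpha\leq c|A_0|M^s$. The term of a switch has norm at most $|W|m(W)^\alpha\leq4|W|$. By Lemma \ref{lem:pack} and dominated convergence the whole sum converges and obeys the required bound.

It remains to prove that
\begin{equation}\label{eq:edges}
\sum_{k\geq j}\ \sum_{A\in\mathcal V_k,\ A\subset2A_0}|e_A^\sigma||A|\leq c|A_0|\min(1,M).
\end{equation}
Suppose that $A$ and its child $B$ have different types. One of them is light, so $m(B)\leq4$ and $|d_B|\leq8$. Consequently $|e_A^\sigma|\leq16$ for all $A$. The other one is heavy, so $m(A)>\frac14$. If this happens for $k=j$, then $M>\frac18$, which takes care of the three terms with $k=j$.

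Now let $k>j$ and $e_A^\sigma\neq0$. Then the dyadic intervals $J\subset A$ with $|J|\geq|A|/4$ are not all of the same type. By \eqref{eq:switch} with $\sigma=\kappa$, some switch or heavy top $W$ contains one of them but not all of them. Thus $|A|\leq4|W|$, and $A$ contains an endpoint of $W$. For a fixed $W$ the lengths of all such $A$ add up to at most $c|W|$. Now \eqref{eq:edges} follows from Lemma \ref{lem:pack}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
By Lemma \ref{lem:fine} the series $h:=\sum_{k>k_0}D_k^\kappa$ converges in $L^1_{loc}$. Put $g:=f-h$. By Lemmas \ref{lem:parts} and \ref{lem:fine},
\begin{equation*}
g=P_i+\sum_{k>i}D_k^{1-\kappa}\qquad\text{for every }i\leq k_0 .
\end{equation*}
Given $A_0\in\mathcal V_j$, take $i=\min(j,k_0)$. Apply Lemma \ref{lem:coarse} to $P_i$ and to the terms with $k\leq j$, and Lemma \ref{lem:fine} to the rest. We obtain $\osc(g,A_0)\leq c(s)m(2A_0)^s$ for $s\leq\alpha$, and the same bound for $h$ when $s\geq\alpha$.

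Every open interval $I$ is contained in some $A_0\in\mathcal V$ with $|A_0|\leq4|I|$, and then $2A_0\subset16I$. So the oscillations over $I$ are at most $c(s)m(16I)^s$, and Lemma \ref{lem:dilate} removes the factor $16$.
\end{proof}

We can now state the structure theorem. The functions $f_k$ below play the role that the pieces $f\chi_{\{2^k\leq|f|^p<2^{k+1}\}}$ play in $L^p$. Decompositions of this form are the basis of the method of Gustavsson and Peetre \cite{GP}.

\begin{theorem}\label{thm:dec}
Let $X$ be a bounded interval or $\R$, let $1<p<\infty$ and $f\in JN_p(X)$. There are functions $f_k$, $k\in\mathbb Z$, such that
\begin{equation}\label{eq:uncond}
\Big\|\sum_ka_k2^{k(1/q-1/p)}f_k\Big\|_{JN_q}\leq c(q)\sup_k|a_k|\,\|f\|_{JN_p}^{p/q}
\end{equation}
for every $1<q<\infty$ and every finitely supported sequence $(a_k)$. Moreover $f=\sum_kf_k$ in $JN_{p_0}+JN_{p_1}$ whenever $1<p_0<p<p_1<\infty$.
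\end{theorem}

\begin{proof}
By Theorem \ref{thm:known}(b) we may assume that $X=\R$. Take $\mu$ from Lemma \ref{lem:control}. Let $f=g_k+h_k$ be the splitting of Proposition \ref{prop:split} with $\alpha=1/p$ and $\lambda=2^k$, and put
\begin{equation*}
f_k:=g_{k+1}-g_k=h_k-h_{k+1}.
\end{equation*}
Then $\osc(f_k,I)\leq c(s)2^{k(1/p-s)}m(I)^s$ for all $0<s<1$. We use this with $s=1/q\pm\epsilon$, where $\epsilon=\epsilon(q)>0$ is small. If $m(I)>0$, we get
\begin{equation*}
\sum_k2^{k(1/q-1/p)}\osc(f_k,I)\leq c\,m(I)^{1/q}\sum_k\min\Big(\frac{m(I)}{2^k},\frac{2^k}{m(I)}\Big)^\epsilon\leq c\,m(I)^{1/q}.
\end{equation*}
If $m(I)=0$, the left side vanishes. Now \eqref{eq:uncond} follows from Lemma \ref{lem:control}.

Finally $f-\sum_{k=-K}^{K'-1}f_k=h_{K'}+g_{-K}$. Proposition \ref{prop:split} with $s=1/p_0$ and $s=1/p_1$ shows that $h_{K'}\to0$ in $JN_{p_0}$ and $g_{-K}\to0$ in $JN_{p_1}$ as $K,K'\to\infty$.
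\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $\|f\|_{JN_p}=1$ and let $f_k$ be as in Theorem \ref{thm:dec}. Put $\delta:=1/p_1-1/p_0<0$, so that $(j-\theta)\delta=1/p_j-1/p$ for $j=0,1$. Define
\begin{equation*}
F(z):=\sum_k\gamma_k(z)f_k,\qquad\gamma_k(z):=\int_\theta^z2^{k(\zeta-\theta)\delta}\,d\zeta .
\end{equation*}
On the closed strip we have $|\gamma_k(z)|\leq c|k|^{-1}2^{k(1/p_j-1/p)}$, with $j=0$ if $k>0$ and $j=1$ if $k<0$. By \eqref{eq:uncond} the series converges uniformly in $JN_{p_0}+JN_{p_1}$. Hence $F$ is continuous, analytic in the interior and of at most linear growth, and $F'(\theta)=\sum_kf_k=f$. For $j=0,1$ and all $k$,
\begin{equation*}
|\gamma_k(j+it)-\gamma_k(j+it')|\leq2^{k(1/p_j-1/p)}\min\big(|t-t'|,c/|k|\big).
\end{equation*}
By \eqref{eq:uncond} again, the series for $F(j+it)-F(j+it')$ converges in $JN_{p_j}$, and its norm is at most $c|t-t'|$. Thus $f$ has norm at most $c$ in $[JN_{p_0},JN_{p_1}]^\theta$. Together with Lemma \ref{lem:easy} this proves the first identity.

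Consequently $[JN_{p_0},JN_{p_1}]_\theta$ is the closure of $JN_{p_0}\cap JN_{p_1}$ in $JN_p$. This intersection contains $C_c^\infty$. By Theorem \ref{thm:known}(a) it is contained in $L^p$ modulo constants. (On $\R$ the constants $a$ for the two exponents necessarily agree.) So the closure is $VJN_p$.
\end{proof}

Combining Theorem \ref{thm:one} with Lemma \ref{lem:easy}, we obtain the Riesz-Thorin theorem.

\begin{corollary}\label{cor:RT}
In the setting of Theorem \ref{thm:one}, let $1\leq q_0,q_1\leq\infty$ and $\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$. If a linear operator on $JN_{p_0}+JN_{p_1}$ maps $JN_{p_j}$ to $JN_{q_j}$ with norm $M_j$ for $j=0,1$, then it maps $JN_p$ to $JN_q$ with norm at most $c(p_0,p_1,\theta)M_0^{1-\theta}M_1^\theta$.
\end{corollary}

\section{Operators with prescribed norms in dimensions $n\geq2$}\label{sec:high}

In this section we show that for $n\geq2$ the norms of an operator on the different spaces $JN_q$ are essentially unrelated. We write $\|T\|_q\in[0,\infty]$ for the norm of $T$ as an operator from $JN_q(X)$ to itself.

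\begin{theorem}\label{thm:high}
Let $n\geq2$ and let $\omega:(1,\infty)\to[1,\infty]$ be lower semicontinuous. There is a linear operator $T$, defined on all functions that are integrable on the cubes in $X$, such that $T1=0$, $\|Tf\|_{L^1}\leq\|f\|_{JN_1}$, $\|Tf\|_{L^\infty}\leq\|f\|_{BMO}$ and
\begin{equation*}
c(n,q)^{-1}\omega(q)\leq\|T\|_q\leq c(n,q)\,\omega(q)\qquad\text{for all }1<q<\infty .
\end{equation*}
The constants do not depend on $\omega$, and the lower bound holds already for the restriction of $T$ to $VJN_q$.
\end{theorem}

The operator is assembled from finite rank pieces on the unit cube $U:=[0,1)^n$. The following definition and lemma apply to all $n\geq1$.

\begin{definition}
Let $\varphi:(1,\infty)\to(0,\infty)$. A linear operator $T:L^1(U)\to L^\infty(U)$ with $T1=0$ is a \emph{block with profile} $\varphi$ if the following hold for all $f$ and all $1<q<\infty$.
\begin{itemize}
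\item[(i)] $\|Tf\|_{L^1}\leq\|f\|_{L^1(U)}$ and $\|Tf\|_{L^\infty}\leq\|f\|_{BMO(U)}$.
\item[(ii)] $\|Tf\|_{L^q}\leq c(n,q)\varphi(q)\|f\|_{JN_q(U)}$.
\item[(iii)] There is a bounded function $u$, vanishing outside $U$, with $\|u\|_{JN_q(\R^n)}\leq1$ and $\|Tu\|_{JN_q(U)}\geq\varphi(q)/c(n,q)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:glue}
Given countably many blocks with profiles $\varphi_i$ and common constants $c(n,q)$, the conclusion of Theorem \ref{thm:high} holds for $\omega=\sup_i\varphi_i$.
\end{lemma}

\begin{proof}
Choose disjoint cubes $U_i$ inside a bounded cube in $X$. Transfer the $i$th block to an operator $T_i$ on $U_i$ by translation and dilation. This multiplies $L^q$ and $JN_q$ norms by the same factor, so (i)--(iii) persist. Let $Tf:=T_if$ on $U_i$ and $Tf:=0$ elsewhere.

The bounds in $L^1$ and $L^\infty$ follow from (i), applied to $f-f_{U_i}$. By (ii),
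\begin{equation*}
\|Tf\|_{JN_q}^q\leq2^q\sum_i\|T_if\|_{L^q}^q\leq c\,\omega(q)^q\sum_i\|f\|_{JN_q(U_i)}^q\leq c\,\omega(q)^q\|f\|^q_{JN_q(X)} .
\end{equation*}
The function $u$ in (iii) for $T_i$ lies in $L^q\subset VJN_q$ and satisfies $Tu=T_iu$. This gives the lower bound.
\end{proof}

For a cube $P$, let $r_P$ be equal to $1$ on one half of $P$, to $-1$ on the other half and to $0$ outside $P$. If the cubes $P_k\subset U$ are disjoint, then testing on them shows that
\begin{equation}\label{eq:haar}
\Big\|\sum_ka_kr_{P_k}\Big\|_{JN_q(U)}\geq\Big(\sum_k|P_k||a_k|^q\Big)^{1/q}=\Big\|\sum_ka_kr_{P_k}\Big\|_{L^q}.
\end{equation}
So in order to construct a block we only need suitable linear functionals.

Let $n\geq2$. Fix an integer $G\geq1$ and an integer $N\geq16$ that is divisible by $4$. For $0\leq k\leq G$ let $E_k$ be the set of $x\in U$ for which the first $k$ digits of $x_n$ in base $N$ are even. Then $|E_k|=2^{-k}$, and $E_k$ is the union of a family $\mathcal Q_k$ of $N$-adic cubes of side length $N^{-k}$. The sets $C_k:=E_k\setminus E_{k+1}$ are pairwise disjoint, $|C_k|=2^{-k-1}$, and $C_k$ consists of horizontal slabs of thickness $N^{-k-1}$. Define
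\begin{equation*}
\ell_k(f):=\fint_{C_k}f(x)\cos(2\pi N^kx_1)\,dx,\qquad0\leq k<G .
\end{equation*}

\begin{lemma}\label{lem:upper}
We have $|\ell_k(f)|\leq2\|f\|_{BMO(U)}$, and for $1<q<\infty$
\begin{equation*}
\Big(\sum_{k=0}^{G-1}2^{-k}|\ell_k(f)|^q\Big)^{1/q}\leq4\min(G^{1/q},N)\,\|f\|_{JN_q(U)} .
\end{equation*}
\end{lemma}

\begin{proof}
The function $\chi_{C_k}(x)\cos(2\pi N^kx_1)$ has mean zero on every $Q\in\mathcal Q_k$. Hence
\begin{equation*}
|\ell_k(f)|\leq\frac2{|E_k|}\sum_{Q\in\mathcal Q_k}|Q|\osc(f,Q).
\end{equation*}
This gives the $BMO$ estimate. By H\"older's inequality it also gives $2^{-k}|\ell_k(f)|^q\leq2^q\|f\|_{JN_q}^q$, and thus the bound with $G^{1/q}$.

For the bound with $N$ we use chains of cubes inside the slabs. Put $t:=N^{-k-1}$ and $I_i:=(it/2,it/2+t)$ for $0\leq i\leq2/t-2$. Choose piecewise linear continuous functions $0\leq\zeta_i\leq1$ on $[0,1]$ with $\sum_i\zeta_i=1$, $|\zeta_i'|\leq2/t$ and $\zeta_i=0$ on $(0,1)\setminus I_i$. The function $\Psi(y):=\sin(2\pi N^ky)/(2\pi N^k)$ vanishes at $0$ and $1$, so $\Psi\zeta_i$ vanishes at both ends of $I_i$. Thus in the identity
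\begin{equation*}
\cos(2\pi N^ky)=\sum_i(\Psi\zeta_i)'(y)
\end{equation*}
the $i$th term lives on $I_i$, has mean zero and is bounded by $1+N/\pi\leq N$.

Divide $C_k$ into tubes $[0,1)\times Q'$, where $Q'\subset\R^{n-1}$ is a cube of side length $t$. Let $\mathcal R_k$ be the family of all the cubes $I_i\times Q'$. Then
\begin{equation*}
|C_k||\ell_k(f)|\leq N\sum_{R\in\mathcal R_k}|R|\osc(f,R)\qquad\text{and}\qquad\sum_{R\in\mathcal R_k}|R|\leq2|C_k| .
\end{equation*}
By H\"older's inequality,
\begin{equation*}
2^{-k}|\ell_k(f)|^q\leq(2N)^q\sum_{R\in\mathcal R_k}|R|\osc(f,R)^q .
\end{equation*}
Since the sets $C_k$ are disjoint, $\bigcup_k\mathcal R_k$ splits into two families of disjoint cubes according to the parity of $i$. Summing over $k$ completes the proof.
\end{proof}

The next lemma shows that this estimate is sharp. As in \cite{DHKY}, the idea is that a cube that detects the full oscillation of one generation also uses up the later generations inside it. As in \cite{T}, the smaller cubes detect only a gentle slope.

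\begin{lemma}\label{lem:lower}
For $1<q<\infty$ there is a bounded function $u$, vanishing outside $U$, such that
\begin{equation*}
\|u\|_{JN_q(\R^n)}\leq c(n,q)\Big(1+\frac{G^{1/q}}N\Big)\qquad\text{and}\qquad|\ell_k(u)|=c_n2^{k/q}\quad\text{for }0\leq k<G .
\end{equation*}
Here $c_n>0$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $\beta$ be the $1$-periodic function with $\beta(y)=\max(0,1-|4y-2|)$ on $[0,1]$. Define
\begin{equation*}
\phi_k(x):=\chi_{E_k}(x)\prod_{i=1}^n\beta(N^kx_i),\qquad u:=\sum_{k=0}^{G-1}2^{k/q}\phi_k .
\end{equation*}
Then $0\leq\phi_k\leq1$, $\phi_k$ is $cN^k$-Lipschitz on $\R^n$, and it vanishes outside the cubes $\frac12Q$ with $Q\in\mathcal Q_k$.

If $j>k$, then $\phi_j=0$ on $C_k$. If $j<k$, then $\phi_j$ is affine in $x_1$ on every $N$-adic interval of length $N^{-k}$, and $\cos(2\pi y)$ is orthogonal to affine functions on $[0,1]$. So $\ell_k(\phi_j)=0$ for $j\neq k$. The reflection $y\mapsto1-y$ preserves $\beta$ and exchanges even and odd first digits. Therefore
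\begin{equation*}
\ell_k(\phi_k)=4^{1-n}\int_0^1\beta(y)\cos(2\pi y)\,dy=:-c_n<0 .
\end{equation*}
This proves the second claim.

Let $\nu$ be the normalized Lebesgue measure on $E_G$. Then $\nu(Q)=2^k|Q|$ for $Q\in\mathcal Q_k$ and $k\leq G$. Let $v:=\sum_{k<G}2^k\chi_{E_k}$, so that $\int v=G$. Fix a cube $R\subset\R^n$ of side length $t$. We divide the indices $k$ for which $\phi_k\not\equiv0$ on $R$ into two classes.

Suppose first that $t\geq4N^{-k-1}$. If $Q\in\mathcal Q_k$ and $R$ meets $\frac12Q$, then every side of the box $R\cap Q$ has length at least $\min(t,N^{-k}/4)\geq4N^{-k-1}$. Hence the cubes of $\mathcal Q_{k+1}$ contained in this box fill a fixed portion of it, and $2^k|R\cap Q|\leq c\,\nu(R\cap Q)$. It follows that $\int_R\phi_k\leq\min(|R|,c2^{-k}\nu(R))$. The indices of this class therefore contribute to $\osc(u,R)$ at most
\begin{equation*}
c\sum_{k\in\mathbb Z}2^{k/q}\min\Big(1,2^{-k}\frac{\nu(R)}{|R|}\Big)\leq c\Big(\frac{\nu(R)}{|R|}\Big)^{1/q}.
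\end{equation*}

Suppose then that $t<4N^{-k-1}$. Since $t<N^{-k}/4$, we have $R\subset E_k$ and so $v\geq2^k$ on $R$. Also $\osc(\phi_k,R)\leq cN^kt\leq c/N$. Summing a geometric series, we see that this class contributes at most $cN^{-1}(\inf_Rv)^{1/q}$.

Altogether $|R|\osc(u,R)^q\leq c\,\nu(R)+cN^{-q}\int_Rv$. Summation over disjoint cubes gives $\|u\|_{JN_q}^q\leq c(1+GN^{-q})$.
\end{proof}

\begin{proposition}\label{prop:tent}
There is $j_0=j_0(n)$ with the following property. If $i\geq4$, $j\geq j_0$ and $1\leq\tau\leq2^{i/2-1}$ are integers, then there is a block with profile
\begin{equation*}
\varphi_{i,j,\tau}(q):=\tau\,2^{-|i-j/q|/2}.
\end{equation*}
The constants $c(n,q)$ do not depend on $i$, $j$ or $\tau$.
\end{proposition}

\begin{proof}
Take $N:=2^i$ and $G:=2^j$. If $j_0$ is large enough, then there are disjoint cubes $P_k\subset U$ with $|P_k|=2^{-j/2-k}$, because their side lengths add up to less than one. Define
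\begin{equation*}
Tf:=\tau2^{-i/2}\sum_{k=0}^{G-1}\ell_k(f)\,r_{P_k}.
\end{equation*}
Property (i) follows from $\tau2^{-i/2}\leq\frac12$, Lemma \ref{lem:upper} and $|P_k||\ell_k(f)|\leq2\int_{C_k}|f|$. Lemmas \ref{lem:upper} and \ref{lem:lower} together with \eqref{eq:haar} give (ii) and (iii) with the profile
\begin{equation*}
\tau\,2^{-i/2}\,2^{-j/(2q)}\min(2^{j/q},2^i)=\varphi_{i,j,\tau}(q).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
We apply Lemma \ref{lem:glue} to those blocks of Proposition \ref{prop:tent} whose profile is at most $\omega$ everywhere. It suffices to check that the supremum of these profiles is at least $\omega/4$.

Fix $q$ and a positive integer $\tau$ such that $\tau=1$ or $\tau<\omega(q)$. By lower semicontinuity there is $\epsilon>0$ such that $\omega(r)\geq\tau$ whenever $|1/r-1/q|<\epsilon$. Let $j$ be large and $i:=\lceil j/q\rceil$. Then Proposition \ref{prop:tent} applies. For $|1/r-1/q|\geq\epsilon$ we have
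\begin{equation*}
\varphi_{i,j,\tau}(r)\leq\tau2^{-(j\epsilon-1)/2}\leq1\leq\omega(r).
\end{equation*}
Hence $\varphi_{i,j,\tau}\leq\omega$ everywhere, while $\varphi_{i,j,\tau}(q)\geq\tau/2$. The supremum of the permitted values of $\tau$ is at least $\omega(q)/2$, and the theorem follows.
\end{proof}

\section{The endpoints $L^1$ and $BMO$}\label{sec:end}

In dimension one Corollary \ref{cor:RT} forces $\log\|T\|_q$ to be convex in $1/q$ for $1<q<\infty$, up to constants. We now show that bounds on $L^1$ and $BMO$ impose no further restriction.

\begin{theorem}\label{thm:end}
Let $n=1$. The conclusion of Theorem \ref{thm:high} holds for every lower semicontinuous $\omega:(1,\infty)\to[1,\infty]$ such that $s\mapsto\log\omega(1/s)$ is convex on $(0,1)$.
\end{theorem}

The construction is built from one-sided logarithms. Fix an integer $L\geq2$ and put $d:=L2^L$ and $\rho:=4^{-L}$. For an open interval $Q$ with center $z_Q$ and for $1\leq j\leq L+1$ let
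\begin{equation*}
W_j^\pm(Q):=\{z_Q\pm y|Q|:2^{-j-1}\leq y<2^{-j}\},\qquad W_j(Q):=W_j^+(Q)\cup W_j^-(Q).
\end{equation*}
In this section the \emph{children} of $Q$ are the open intervals $Q^0,\dots,Q^L$ of length $\rho|Q|$, where $Q^0$ is concentric with $Q$, and $Q^j$ is concentric with $W_j^+(Q)$ for $1\leq j\leq L$. Then $Q^j\subset W_j^+(Q)$ for $j\geq1$, and $Q^0$ meets none of the sets $W_j(Q)$. In particular the children are disjoint and avoid $W_{L+1}(Q)$. Their total length is at most $|Q|/2$.

We start from the interval $(0,1)$ and give it the \emph{cost} $\gamma=0$. Whenever $\gamma(Q)<d$, we form the children of $Q$ and set
\begin{equation*}
\gamma(Q^j):=\gamma(Q)+2^j,\qquad0\leq j\leq L .
\end{equation*}
This produces a finite tree, in which the intervals of generation $k$ have length $\rho^k$. Let $\mathcal T$ be the family of its intervals with cost less than $d$. The other intervals of the tree are its leaves. For $Q\in\mathcal T$ define
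\begin{equation*}
\ell_Q(f):=f_{W_{L+1}^+(Q)}-f_{W_{L+1}^-(Q)} .
\end{equation*}
The sets $W^\pm_{L+1}(Q)$ are the outer quarters of an interval of length $2^{-L}|Q|$, and they are disjoint for different $Q$. Therefore
\begin{equation}\label{eq:endbounds}
|\ell_Q(f)|\leq4\|f\|_{BMO(U)}\qquad\text{and}\qquad\sum_{Q\in\mathcal T}|Q||\ell_Q(f)|\leq2^{L+2}\|f\|_{L^1(U)} .
\end{equation}

\begin{lemma}\label{lem:endupper}
For $1<q<\infty$,
\begin{equation*}
\sum_{Q\in\mathcal T}|Q||\ell_Q(f)|^q\leq c(q)\,2^LL^q\|f\|_{JN_q(U)}^q .
\end{equation*}
\end{lemma}

\begin{proof}
We pass from $W_{L+1}^+$ to $W_1^+$, then across $Q$, and then from $W_1^-$ to $W_{L+1}^-$. This gives
\begin{equation*}
|\ell_Q(f)|\leq c\osc(f,Q)+c\sum_\pm\sum_{j=1}^L\osc\big(f,W_j^\pm(Q)\cup W_{j+1}^\pm(Q)\big).
\end{equation*}
Let $\mu$ be the measure from Lemma \ref{lem:control}. By H\"older's inequality,
\begin{equation*}
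|Q||\ell_Q(f)|^q\leq cL^{q-1}\int v_Q\,d\mu,\qquad\text{where }v_Q:=\chi_Q+\sum_{j=1}^{L+1}2^j\chi_{W_j(Q)} .
\end{equation*}
On each child $Q^j$ we have $v_Q\leq2(\gamma(Q^j)-\gamma(Q))$, and everywhere $v_Q\leq2^{L+2}\leq2d$. The intervals of $\mathcal T$ that contain a given point form a chain. Using the second bound for the smallest of them and the first bound for the others, we get $\sum_{Q\in\mathcal T}v_Q\leq4d=4L2^L$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:endlower}
For $1<q<\infty$ there is a bounded function $u$, vanishing outside $U$, such that
\begin{equation*}
\|u\|_{JN_q(\R)}\leq c(q)\qquad\text{and}\qquad\sum_{Q\in\mathcal T}|Q||\ell_Q(u)|^q\geq2^{-q-1}\,2^LL^q .
\end{equation*}
\end{lemma}

\begin{proof}
Put $\pi_j:=2^{-j}/L$ for $1\leq j\leq L$, and $\pi_0:=1-\sum_{j\geq1}\pi_j\geq\frac12$. Let $\nu$ be the probability measure on the centers of the leaves that satisfies $\nu(Q^j)=\pi_j\nu(Q)$ for all $Q\in\mathcal T$. For $Q\in\mathcal T$ and $1\leq j\leq L$ we call the interval $J(Q,j):=[z_Q,z_{Q^j})$ a \emph{step} of $Q$. Its length is $\frac342^{-j}|Q|\geq|Q^j|$. Define
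\begin{equation*}
u:=\sum_{Q\in\mathcal T}a_Q\sum_{j=1}^L\chi_{J(Q,j)},\qquad a_Q:=\Big(\frac{\nu(Q)}{L|Q|}\Big)^{1/q}.
\end{equation*}
Then
\begin{equation}\label{eq:step}
a_Q^q\,|J(Q,j)|\leq\nu(Q^j).
\end{equation}

We first estimate $\ell_Q(u)$. Each step of $Q$ contributes $a_Q$. The steps of descendants of $Q$ and of intervals disjoint from $Q$ do not meet $W_{L+1}(Q)$. Now let $P$ be an ancestor of $Q$. The endpoints of its steps are centers of children of $P$, and the center of an interval belongs only to those descendants that are concentric with it. So the only possible endpoint inside $Q$ is $z_Q$. Hence a step of $P$ contributes $0$ or $\pm a_P$, with a minus sign only if $z_Q$ is its right endpoint. This happens for at most one step of at most one ancestor. Moreover $a_P\leq a_Q$, because $\pi_j\geq\rho$ for all $j$. Thus $\ell_Q(u)\geq(L-1)a_Q\geq La_Q/2$.

Every leaf has cost at least $d$, and $\sum_{j=0}^L\pi_j2^j\leq2$. Therefore
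\begin{equation*}
d\leq\sum_{Q\text{ leaf}}\nu(Q)\gamma(Q)=\sum_{Q\in\mathcal T}\nu(Q)\sum_{j=0}^L\pi_j2^j\leq2\sum_{Q\in\mathcal T}\nu(Q).
\end{equation*}
It follows that $\sum_Q|Q||\ell_Q(u)|^q\geq(L/2)^qL^{-1}d/2$, which is the second claim.

By Lemmas \ref{lem:control} and \ref{lem:dilate}, the first claim follows if we show that
\begin{equation}\label{eq:goal}
\osc(u,I)\leq c\big(\nu(5I)/t\big)^{1/q}
\end{equation}
for every open interval $I$ of length $t$. We call a step \emph{long} if its length exceeds $t$, and \emph{short} otherwise.

A long step $J=J(Q,j)$ affects $\osc(u,I)$ only if it has an endpoint in $I$, and then by at most $a_Q$. Passing from an interval to its concentric child multiplies the length by $\rho\leq\frac14$ and the measure $\nu$ by at least $\frac12$. The mass of a leaf lies at its center. Hence every interval $P$ of the tree satisfies
\begin{equation*}
\nu\big((z_P-t,z_P+t)\big)\geq\tfrac12\min(1,t/|P|)^{1/2}\nu(P).
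\end{equation*}
We apply this to $P=Q^j$ or $P=Q$, depending on which endpoint lies in $I$. Since $|Q^j|\leq|J|$ and $(|J|/|Q|)^{1/2}\geq\pi_j$, in both cases $\nu(3I)\geq\frac12(t/|J|)^{1/2}\nu(Q^j)$. By \eqref{eq:step},
\begin{equation*}
a_Q^q\leq2\,(t/|J|)^{1/2}\,\nu(3I)/t .
\end{equation*}
If $Q$ is of generation $k$, then $|J|=\frac342^{-j-2Lk}$, and this number determines $j$ and $k$. So steps of equal length are disjoint, and at most two long steps of each length meet $I$. Summing a geometric series, we see that the long steps obey \eqref{eq:goal}.

If a short step $J=J(Q,j)$ meets $I$, then $Q^j\subset5I$. Let $\lambda_k$ be the sum of the lengths of all such steps with $Q$ of generation $k$. The corresponding intervals $Q^j$ are disjoint. By \eqref{eq:step} and H\"older's inequality, these steps satisfy
\begin{equation*}
\sum a_Q|J|\leq\lambda_k^{1-1/q}\,\nu(5I)^{1/q}.
\end{equation*}
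Let $k_1\geq0$ be the least integer with $\rho^{k_1}\leq t$. If $k<k_1-1$, then all steps of generation $k$ are long. If $k=k_1-1$, then at most two intervals of generation $k$ meet $I$, and so $\lambda_k\leq4t$. The intervals of generation $k_1$ that meet $I$ have total length at most $3t$, and the steps of any $Q$ have total length at most $|Q|$. Hence $\lambda_k\leq3t\,2^{k_1-k}$ for $k\geq k_1$. Summing over $k$ and dividing by $t$, we get \eqref{eq:goal} for the short steps as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
Let $A,B>0$. Choose $L\geq\max(2,4A,4B)$ so large that $\eta:=2^{-L}A/B\leq\frac12$. Since $\sum_{Q\in\mathcal T}|Q|\leq2$, there are disjoint intervals $P_Q\subset U$ with $|P_Q|=\eta|Q|$. Define
\begin{equation*}
Tf:=\frac BL\sum_{Q\in\mathcal T}\ell_Q(f)\,r_{P_Q}.
\end{equation*}
By \eqref{eq:endbounds}, \eqref{eq:haar} and Lemmas \ref{lem:endupper} and \ref{lem:endlower}, this is a block with profile
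\begin{equation*}
B(\eta2^L)^{1/q}=A^{1/q}B^{1-1/q},
\end{equation*}
and the constants do not depend on $A$ or $B$. The logarithm of this profile is an arbitrary affine function of $1/q$. A lower semicontinuous convex function on $(0,1)$ is the supremum of countably many affine functions, so Lemma \ref{lem:glue} completes the proof.
\end{proof}

We can now answer the question from the introduction in all cases.

\begin{corollary}
Let $1\leq p_0<p<p_1\leq\infty$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$. The following are equivalent.
\begin{itemize}
\item[(a)] Every linear operator on $JN_{p_0}(X)+JN_{p_1}(X)$ that is bounded on $JN_{p_0}(X)$ and on $JN_{p_1}(X)$ is bounded on $JN_p(X)$.
\item[(b)] $[JN_{p_0}(X),JN_{p_1}(X)]^\theta=JN_p(X)$.
\item[(c)] $[JN_{p_0}(X),JN_{p_1}(X)]_\theta=VJN_p(X)$.
\item[(d)] $n=1$, $p_0>1$ and $p_1<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
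By Theorem \ref{thm:one}, (d) implies the other three statements. Suppose that (d) fails. If $n\geq2$, apply Theorem \ref{thm:high} with $\omega(q)=1+|q-p|^{-1}$. If $n=1$, then at most one of $p_0$ and $p_1$ lies in $(1,\infty)$. Apply Theorem \ref{thm:end} with $\omega=1$ at that point, if there is one, and $\omega=\infty$ elsewhere.

In each case the operator is bounded on $JN_{p_0}$ and on $JN_{p_1}$, but it is not even bounded from $VJN_p$ to $JN_p$. So (a) fails. Statements (b) and (c) fail too, because by the closed graph theorem equality of the spaces would imply equivalence of the norms.
\end{proof}

\begin{corollary}
Let $Q_0\subset\R^n$ be a bounded cube and $\Sigma\subset(1,\infty)$. There is a bounded linear operator $T$ on $L^1(Q_0)/\mathbb C$ such that
\begin{equation*}
\Sigma=\{q\in(1,\infty):T\text{ is bounded on }JN_q(Q_0)\}
\end{equation*}
if and only if either $n=1$ and $\Sigma$ is an interval (possibly empty or a single point), or $n\geq2$ and $\Sigma$ is an $F_\sigma$ set.
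\end{corollary}

\begin{proof}
Let $n=1$. Necessity follows from Corollary \ref{cor:RT}. For sufficiency put $I:=\{1/q:q\in\Sigma\}$. For $s\in I$ let $\log\omega(1/s):=\sum_e|s-e|^{-1}$, where $e$ runs through the endpoints of $I$ that do not belong to $I$. Let $\omega:=\infty$ elsewhere, and apply Theorem \ref{thm:end}.

Let $n\geq2$. If $\Sigma=\bigcup_{i\geq1}F_i$ with $F_i$ closed, apply Theorem \ref{thm:high} with $\omega(q):=\inf\{i:q\in F_i\}$. Conversely, given $T$, let $\omega(q)$ be the supremum of $\|Tf\|_{JN_q}/\|f\|_{JN_q}$ over all bounded nonconstant $f$. The numerator is a supremum of continuous functions of $q$. The denominator is positive, finite and log-convex in $1/q$, hence continuous. So $\omega$ is lower semicontinuous.

If $f\in JN_q$, then the truncations $f_i:=f\min(1,i/|f|)$ converge to $f$ in $L^1$ and satisfy $\|f_i\|_{JN_q}\leq2\|f\|_{JN_q}$. Hence
\begin{equation*}
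\|Tf\|_{JN_q}\leq\liminf_{i\to\infty}\|Tf_i\|_{JN_q}\leq2\omega(q)\|f\|_{JN_q}.
\end{equation*}
Therefore $\Sigma=\{\omega<\infty\}$, which is an $F_\sigma$ set.
\end{proof}

For $n\geq2$ the complex interpolation spaces $[JN_{p_0},JN_{p_1}]^\theta$ are thus proper subspaces of $JN_p$. We do not know how to describe them in terms of mean oscillation.

\end{document}
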